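\documentclass[11pt,reqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathsf{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\wt}{wt}

\title{Beyond the Planar Kinematics Point: Polynomial Factorizations, Exact Solution Counts, and Young Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cachazo and Early identified the solutions of the generalized scattering equations at the planar kinematics (PK) point with cyclic fixed points, and bounded their number by the number of Lyndon words. We solve the equations, for all $k$ and $n$, on the whole $n$-parameter family of kinematics involving the same minors as PK. The solutions correspond to the degree $k$ factors of $\prod_j(x+a_j)-q$, $q\neq0$, whose roots add up to zero. Counted with multiplicity, their number $N_{k,n}$ is constant off an explicit hyperplane arrangement and drops on it. All PK solutions are nondegenerate.

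We determine exactly when $N_{k,n}$ attains the Lyndon bound; the answer contains an exceptional family indexed by twin primes. We give closed formulas for $N_{k,n}$ whenever at most three prime divisors of $n$ are $\le k$. Finally, we compute the contribution of each PK solution to the biadjoint amplitude, and evaluate the sum over solutions on the whole family as a sum over standard Young tableaux. At the PK point every tableau contributes $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Cachazo--He--Yuan formula computes biadjoint scalar amplitudes as sums over the critical points of a logarithmic potential for $n$ points on $\mathbb{CP}^1$ \cite{CHY}. Cachazo, Early, Guevara and Mizera (CEGM) extended it to the space $X(k,n)$ of $n$ generic points in $\mathbb{CP}^{k-1}$ \cite{CEGM}. For $k>2$ the resulting scattering equations have been solved in closed form only on very special kinematics.

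One such choice is planar kinematics (PK), introduced for all $k$ by Cachazo and Early \cite{MK}. In \cite{CE} they related its potential to the Marsh--Rietsch superpotential \cite{MR}, whose critical points are known from the work of Rietsch and Karp \cite{Rie08,Karp}; see \cite{CK} for a recent elementary treatment. The main theorem of \cite{CE} says that every cyclically symmetric configuration on which the PK potential is defined is a critical point. These configurations come from $k$-sets of $n$th roots of unity with nonzero sum. Their number is therefore at most the number of binary Lyndon words with $k$ ones and $n-k$ zeros,
\begin{equation}\label{eq:lyndon}
L_{k,n}=\frac1n\sum_{e\mid\gcd(k,n)}\mu(e)\binom{n/e}{k/e}.
\end{equation}
Cachazo and Early found cases where the bound is strict and left the exact enumeration open. They also asked for good deformations of the PK point, and checked in many cases that the sum over solutions is the $k$-dimensional Catalan number $C^{(k)}_{n-k}$. Early later obtained this value of the amplitude for all $(k,n)$ by triangulating a root polytope \cite{Early}.

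In this paper we extend the main theorem of \cite{CE} from one kinematic point to all kinematics involving the same minors. Section \ref{sec:family} parametrizes these by $a\in\C^n$, with PK at $a_j=1/k$. Our main result, Theorem \ref{thm:main}, identifies the solutions with the factorizations
\[
\prod_{j=1}^n(x+a_j)-q=f(x)h(x),\qquad f(x)=x^k+0\cdot x^{k-1}+\cdots,\qquad q\ne0 .
\]
It shows that, off an explicit union of hyperplanes, their number with multiplicity is exactly
\begin{equation}\label{eq:N}
N_{k,n}=\frac1n\left(\binom nk-Z_{k,n}\right),
\end{equation}
where $Z_{k,n}$ counts the $k$-sets of $n$th roots of unity with sum zero. As a count of distinct cyclic fixed points, \eqref{eq:N} can be read off from \cite{CE}. It is new that these solutions are all simple and that no others appear under deformation. The proof, in Section \ref{sec:mirror}, does not use the theorems of Rietsch and Karp. It rests on an explicit bilinear form on the Grassmannian, which also computes the Hessian.

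In Section \ref{sec:enum} we take up the enumeration problem. Theorem \ref{thm:sharp} lists all pairs with $N_{k,n}<L_{k,n}$, and Theorem \ref{thm:count} gives generating functions for $N_{k,n}$. The patterns for $k=5,6$ found by computer in \cite{CE} follow for all $n$.

In Section \ref{sec:amp} we evaluate the sum over solutions on the whole family:
\[
m^{(k)}_n(\mathbb I,\mathbb I)=\prod_{i=1}^n(a_i+\cdots+a_{i+k-1})\ \sum_{\mathcal C}\ \prod_{J\in\mathcal C}\frac1{\sum_{j\in J}a_j}.
\]
Here $\mathcal C$ runs over the maximal chains of $k$-subsets of $\{1,\ldots,n\}$, or equivalently over the standard Young tableaux of the $k\times(n-k)$ rectangle. The Catalan value is the special case $a_j=1/k$.

\section{Motivation: Deforming the PK Point}\label{sec:family}

Throughout, $2\le k\le n-2$, particle labels are taken modulo $n$, and $J$ denotes a $k$-subset of $\{1,\dots,n\}$. For a vector $a$ we write $a_J=\sum_{j\in J}a_j$. The group of $n$th roots of unity is $\mu_n$, and $\sigma(S)$ is the sum of the elements of $S\subseteq\mu_n$.

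A matrix $g$ with columns $g_1,\ldots,g_n\in\C^k$ represents its row space in the Grassmannian $G(k,n)$. Put
\[
D_i=\det(g_i,\ldots,g_{i+k-1}),\qquad E_i=\det(g_i,\ldots,g_{i+k-2},g_{i+k}),\qquad c_i=E_i/D_i .
\]
The PK potential is $-\sum_i\log c_i$. Let $G^\circ\subset G(k,n)$ be the locus where all $D_i\neq0$, and let $G^{\circ\circ}\subset G^\circ$ be the locus where also all $E_i\ne0$.

Rescaling $g_j\mapsto t_jg_j$ multiplies $c_i$ by $t_{i+k}/t_{i+k-1}$. So the weights of $c_1,\dots,c_{n-1}$ are a basis of the character lattice of $\mathbf T=(\C^*)^n/\C^*$, and these functions give a splitting
\begin{equation}\label{eq:split}
G^{\circ\circ}\simeq Y\times(\C^*)^{n-1},\qquad Y:=G^{\circ\circ}/\mathbf T .
\end{equation}
The variety $Y$ is smooth and contains $X(k,n)$ as a dense open subset. It is the natural domain of the PK potential, and it contains all the solutions considered in \cite{CE}, including those outside $X(k,n)$.

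For $a\in\C^n$ define
\begin{equation}\label{eq:Sa}
\cS_a=\sum_{i=1}^n\left(a_i\log\frac{D_{i+1}}{D_i}-v_i\log c_i\right),\qquad v_i=a_i+a_{i+1}+\cdots+a_{i+k-1}.
\end{equation}
The PK point is $a=(1/k,\ldots,1/k)$.

\begin{prop}
The linear combinations of the $\log D_i$ and $\log E_i$ which satisfy momentum conservation, that is, which are invariant under rescaling each column, are exactly the $\cS_a$.
\end{prop}

\begin{proof}
Write the combination as $\sum_i(u_i\log D_i-v_i\log c_i)$ with arbitrary $u_i,v_i$. Invariance under rescaling $g_{i+k}$ reads $u_{i+1}+\cdots+u_{i+k}=v_i-v_{i+1}$. Summing over $i$ gives $\sum u_i=0$, so $u_i=a_{i-1}-a_i$ for some $a$. The conditions then say that $v_i-(a_i+\cdots+a_{i+k-1})$ is independent of $i$. A common shift of the $a_j$ makes it zero.
\end{proof}

We always assume that all $v_i\neq0$. This says that every $E_i$ occurs in \eqref{eq:Sa}.

\section{Critical Points of $\cS_a$}\label{sec:crit}

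Set
\[
P(x)=\prod_{j=1}^n(x+a_j),\qquad U=\Big\{a\in\C^n:\ (a_1+\cdots+a_n)^{Z_{k,n}}\prod_Ja_J\neq0\Big\},
\]
where the first factor is omitted if $Z_{k,n}=0$. The set $U$ is connected and contains the PK point. Call a monic polynomial $f$ of degree $k$ \emph{admissible} if its roots sum to zero and it divides $P-q$ for some constant $q\ne0$. The following is our main result.

\begin{thm}\label{thm:main}
Let $2\le k\le n-2$ and let $a\in\C^n$ have all $v_i\neq0$.
\begin{enumerate}
\item The critical points of $\cS_a$ on $Y$ are in bijection with the admissible polynomials. The point attached to $f$ is
\begin{equation}\label{eq:solution}
g_j=(x+a_1)\cdots(x+a_{j-1})\in\C[x]/(f)\simeq\C^k,\qquad j=1,\ldots,n.
\end{equation}
\item At the PK point the critical points are exactly the fixed points of the cyclic shift on $Y$. They are the configurations $g_S=(\zeta^{j-1})_{\zeta\in S,\,1\le j\le n}$, where $S\subset\mu_n$ is a $k$-set with $\sigma(S)\ne0$, taken up to rotation. There are $N_{k,n}$ of them, and all are nondegenerate.
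\item The total multiplicity of the isolated critical points of $\cS_a$ is at most $N_{k,n}$, with equality if and only if $a\in U$. For $a\in U$ every critical point is isolated.
\item For generic $a$, all $N_{k,n}$ critical points are nondegenerate and lie in $X(k,n)$.
\end{enumerate}
\end{thm}

The proof occupies Section \ref{sec:mirror}.

\begin{example}
For $k=2$ we have $f=x^2-\lambda$. Writing $P(x)=P_0(x^2)+xP_1(x^2)$, the scattering equations become the single equation $P_1(\lambda)=0$, with $q=P_0(\lambda)\neq0$. Generically it has degree $\lfloor(n-1)/2\rfloor=N_{2,n}$. For even $n$ its leading coefficient is $\sum a_j$, which accounts for the first factor in the definition of $U$.
\end{example}

\section{Relation to the Equivariant Mirror Superpotential}\label{sec:mirror}

For $a,b\in\C^n$ consider the multivalued function and the vector field on $G^\circ$ given by
\begin{equation}\label{eq:W}
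W=\sum_{i=1}^n\left(b_{i+k-1}c_i-a_i\log\frac{D_{i+1}}{D_i}\right),\qquad \xi_j=-a_jg_j+b_jg_{j+1}.
\end{equation}
Up to conventions, $W$ is the torus-equivariant superpotential of \cite{Rie08,MR}. The idea of passing from the superpotential to the scattering potential by integrating out the torus is taken from \cite{CE}. The additional ingredient is a bilinear form which turns $\xi$ into $dW$.

\subsection{A Bilinear Form}

A tangent vector at $g\in G^\circ$ is a tuple $\delta=(\delta_1,\ldots,\delta_n)\in\mathbb V:=(\C^k)^n$, modulo the tuples $(Mg_j)_j$ with $M$ a $k\times k$ matrix. Let $\Theta_i$ be the matrix with $\Theta_ig_j=\delta_j$ for $j=i,\ldots,i+k-1$, and define $\Theta_i'$ in the same way from $\delta'$. Put
\[
B(\delta,\delta')=\sum_{i=1}^n\tr\big(\Theta_i(\Theta'_{i+1}-\Theta'_i)\big).
\]
Adding $(Mg_j)_j$ to $\delta$ adds $M$ to every $\Theta_i$, which changes $B$ by a telescoping sum. Adding it to $\delta'$ changes no term. A change of basis of $\C^k$ conjugates all the matrices. Hence $B$ is a bilinear form on the tangent bundle of $G^\circ$. It is neither symmetric nor skew; its skew part is modelled on the cluster two-form of \cite{GSV}.

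On $G^\circ$ we use the coordinates in which $(g_1,\ldots,g_k)$ is the identity matrix. The standard $\mathbf T$-invariant volume form is
\[
\omega=\rho\prod_{j>k}d^kg_j,\qquad \rho=\frac1{D_1\cdots D_n}.
\]

\begin{prop}\label{prop:B}
We have $B(\xi,\cdot)=dW$. In the above coordinates $\det B=(-1)^{k(n-k)}\rho^2$, so $B$ is nondegenerate everywhere on $G^\circ$.
\end{prop}

\begin{proof}
Write $g_{i+k}=\sum_{l=0}^{k-1}c_{i,l}\,g_{i+l}$. By Cramer's rule, $c_{i,k-1}=c_i$ and $c_{i,0}=(-1)^{k-1}D_{i+1}/D_i$. Let $\phi_i$ be the covector with $\phi_i(g_{i+k})=1$ which kills $g_{i+1},\ldots,g_{i+k-1}$; then $\phi_i(g_i)=1/c_{i,0}$. (Up to relabeling, these covectors form the twist of $g$ \cite{MS}.)

The matrix $\Theta_{i+1}-\Theta_i$ kills $g_{i+1},\ldots,g_{i+k-1}$. Therefore it equals $y_i\phi_i$, where
\begin{equation}\label{eq:y}
y_i=\delta_{i+k}-\sum_lc_{i,l}\,\delta_{i+l}=\sum_l dc_{i,l}(\delta)\,g_{i+l}.
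\end{equation}
It follows that
\begin{equation}\label{eq:B2}
B(\delta,\delta')=\sum_i\phi_i\Theta_i\,y_i'=\sum_{i,l}\phi_i(\delta_{i+l})\,dc_{i,l}(\delta').
\end{equation}
Now $\phi_i(\xi_{i+l})$ equals $-a_i/c_{i,0}$ for $l=0$, equals $b_{i+k-1}$ for $l=k-1$, and vanishes otherwise. This proves $B(\xi,\cdot)=dW$.

For the determinant, define $\Lambda:\mathbb V\to\mathbb V^*$ by $(\Lambda\delta)_i=\phi_i\Theta_i$. Equivalently,
\begin{equation}\label{eq:Lambda}
(\Lambda\delta)_i(g_j)=\phi_i(\delta_j)\qquad(i\le j\le i+k-1).
\end{equation}
Let $\Phi_j$ be the matrix with rows $\phi_{j-k+1},\ldots,\phi_j$. Its product with $(g_{j+1},\ldots,g_{j+k})$ is unitriangular, so $\det\Phi_j=1/D_{j+1}$. The right side of \eqref{eq:Lambda} is a block diagonal function of $\delta$ with blocks $\Phi_j$. The left side is a block diagonal function of $\Lambda\delta$ whose blocks have determinants $D_i$. Hence $\det\Lambda=\pm\rho^2$.

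Split $\mathbb V=\mathbb A\oplus\mathbb V_0$ and $\mathbb V^*=\mathbb A'\oplus\mathbb V_0'$, where
\begin{align*}
\mathbb A&=\{(Mg_j)_j\},&\mathbb V_0&=\{\delta:\ \delta_1=\cdots=\delta_k=0\},\\
\mathbb A'&=\{(\phi_iM)_i\},&\mathbb V_0'&=\{\psi:\ \psi_{n-k+1}=\cdots=\psi_n=0\}.
\end{align*}
Use the entries of $M$ as coordinates on $\mathbb A$ and on $\mathbb A'$. Since $D_1=\det\Phi_n=1$, both changes of coordinates have determinant $\pm1$. The map $\Lambda$ sends $\mathbb A$ to $\mathbb A'$ by the identity matrix. So the induced map $\bar\Lambda:\mathbb V_0\to\mathbb V^*/\mathbb A'\simeq\mathbb V_0'$ has determinant $\pm\rho^2$.

Because $\sum_iy_i'\phi_i=0$, the elements of $\mathbb A'$ annihilate $(y_i')_i$. Thus \eqref{eq:B2} gives
\[
B(\delta,\delta')=\sum_{i=1}^{n-k}(\bar\Lambda\delta)_i(y_i')\qquad(\delta,\delta'\in\mathbb V_0).
\]
By \eqref{eq:y}, the map $\delta'\mapsto(y'_1,\ldots,y'_{n-k})$ is unitriangular on $\mathbb V_0$. Therefore $\det B=\pm\rho^2$.

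The sign is constant since $G^\circ$ is connected. At a real point and for real $\delta$,
\[
-B(\delta,\delta)=\tfrac12\sum_i\tr\big((\Theta_{i+1}-\Theta_i)^2\big)=\tfrac12\sum_i\phi_i(y_i)^2\ge0 .
\]
So the real matrix $-B$ has no negative eigenvalue, and $\det(-B)\geq0$.
\end{proof}

\subsection{Solving the Scattering Equations}

The vector field $\xi$ vanishes at $g$ exactly when there is a matrix $M$ with
\begin{equation}\label{eq:M}
(M+a_j)g_j=b_jg_{j+1}\qquad\text{for all }j.
\end{equation}
In that case, computing the trace in the basis $g_i,\ldots,g_{i+k-1}$ gives
\begin{equation}\label{eq:trace}
\tr M=b_{i+k-1}c_i-v_i\qquad\text{for all }i.
\end{equation}

\begin{prop}\label{prop:criterion}
A point $g\in G^{\circ\circ}$ is critical for $\cS_a$ if and only if \eqref{eq:M} holds for some $b$ and some traceless $M$. The pair $(b,M)$ is then unique.
\end{prop}

\begin{proof}
Choose the constants $b_{i+k-1}=v_i/c_i(g)$. Then $dW=-d\cS_a$ at $g$. By Proposition \ref{prop:B}, $g$ is critical if and only if \eqref{eq:M} can be solved with this $b$. By \eqref{eq:trace}, a solution $(b,M)$ of \eqref{eq:M} has this particular $b$ if and only if $\tr M=0$. Finally, $b$ determines $M$.
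\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $g$ be critical and let $f$ be the characteristic polynomial of $M$. It depends only on the image of $g$ in $Y$. All $b_j$ are nonzero, so $g_j$ is a nonzero multiple of $(M+a_1)\cdots(M+a_{j-1})g_1$. As $D_1\neq0$, the vector $g_1$ is cyclic for $M$. It identifies $\C^k$ with $\C[x]/(f)$ and, up to rescaling columns, $g$ with \eqref{eq:solution}. Going once around the circle gives $P(M)g_1=qg_1$ with
\begin{equation}\label{eq:q}
q=\prod_jb_j=\prod_i\frac{v_i}{c_i}\neq0 .
\end{equation}
So $f$ is admissible.

Conversely, let $f$ be admissible and define $g$ by \eqref{eq:solution}. Let $M$ be multiplication by $x$; it is traceless and has characteristic polynomial $f$. Then \eqref{eq:M} holds with $b=(1,\ldots,1,q)$. Each $x+a_j$ is a unit in $\C[x]/(f)$, because their product is $q$. Up to nonzero scalars, $g_i,\ldots,g_{i+k-1}$ are the products of the unit $g_i$ with monic polynomials of degrees $0,\ldots,k-1$. Hence $D_i\neq0$. By \eqref{eq:trace} also $c_i\ne0$, and Proposition \ref{prop:criterion} applies. The two constructions are mutually inverse.
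\end{proof}

\subsection{The Hessian}

At a critical point of a function $F$, and for a volume form $\nu=\varrho\,dz_1\cdots dz_m$, the quantity
\[
\Hess_\nu F=\varrho^{-2}\det(\partial^2F/\partial z_i\partial z_j)
\]
does not depend on the coordinates. Let $\Omega$ be the Parke--Taylor form on $Y$, defined through \eqref{eq:split} by $\omega=\Omega\wedge d\log c_1\wedge\cdots\wedge d\log c_{n-1}$.

\begin{prop}\label{prop:hess}
Let $f$ be admissible, and suppose that $P-q$ has distinct roots $x_1,\ldots,x_n$. Regard them locally as functions of $q$, and let $J$ index the roots of $f$. At the critical point attached to $f$,
\begin{equation}\label{eq:hess}
\prod_{i=1}^nv_i\cdot\Hess_\Omega(-\cS_a)=q\frac{dx_J}{dq}\prod_{j\in J,\ l\notin J}(x_j-x_l).
\end{equation}
\end{prop}

\begin{proof}
Take $b=(1,\ldots,1,q)$ in \eqref{eq:W}, let $q$ vary, and set $\widehat W=W-v_{n-k+1}\log q$. We compute the Hessian of $\widehat W$ with respect to $\omega\wedge d\log q$ in two ways.

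First, the functions $w_i=b_{i+k-1}c_i$ identify $G^{\circ\circ}\times\C^*$ with $Y\times(\C^*)^n$. In these terms
\[
\omega\wedge d\log q=\pm\,\Omega\wedge\bigwedge_{i=1}^nd\log w_i,\qquad \widehat W=-\cS_a+\sum_{i=1}^n(w_i-v_i\log w_i).
\]
By \eqref{eq:trace}, the point \eqref{eq:solution} has $w_i=v_i$. So it is critical for $\widehat W$, and the Hessian there is the left side of \eqref{eq:hess}.

Second, use the coordinates on $G^\circ$ together with $\log q$. We have $\xi=g\Sigma_q$, where the $n\times n$ matrix $\Sigma_q$ has entries $-a_j$ in positions $(j,j)$, entries $b_j$ in positions $(j+1,j)$, and zeros elsewhere. Its characteristic polynomial is $P-q$. The zeros of $\xi$ are the $\Sigma_q$-invariant subspaces $V$. At our point $g\Sigma_q=Mg$, so the eigenvalues on $V$ are the $x_j$ with $j\in J$. The linearization of $\xi$ on the tangent space $\operatorname{Hom}(V,\C^n/V)$ therefore has the eigenvalues $x_l-x_j$, for $j\in J$ and $l\notin J$.

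Differentiate $dW=B(\xi,\cdot)$ at this zero of $\xi$. By Proposition \ref{prop:B}, at fixed $q$,
\[
\Hess_\omega W=(-1)^{k(n-k)}\prod_{j\in J,\ l\notin J}(x_l-x_j)=\prod_{j\in J,\ l\notin J}(x_j-x_l)\neq0 .
\]
The Schur complement of this block is the derivative of $\partial\widehat W/\partial\log q$ with respect to $\log q$ along the curve of zeros of $\xi$. On that curve \eqref{eq:trace} gives
\[
\partial\widehat W/\partial\log q=qc_{n-k+1}-v_{n-k+1}=\tr M=x_J .
\]
This yields the right side of \eqref{eq:hess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
At the PK point put $z=x+1/k$, so that $P-q=z^n-q$. An admissible $f$ amounts to a set of $k$ nonzero numbers $z$ with a common $n$th power and with sum $1$. These are the sets $S/\sigma(S)$ with $S\subset\mu_n$ and $\sigma(S)\neq0$, and $S$ is determined up to rotation. Rotation by $\zeta$ multiplies $\sigma(S)$ by $\zeta$, so every orbit has $n$ elements and there are $N_{k,n}$ critical points. Evaluating \eqref{eq:solution} at the roots of $f$ and rescaling the columns gives $g_S$, which is a cyclic fixed point.

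Conversely, a cyclic fixed point in $Y$ satisfies $Ag_j=b_jg_{j+1}$ for some matrix $A$ and nonzero $b_j$. Then $\tr A=b_kc_1\neq0$, and Proposition \ref{prop:criterion} applies with $M=A/\tr A-1/k$.

Finally, each root satisfies $q\,dz/dq=z/n$, so $q\,dx_J/dq=1/n$. Proposition \ref{prop:hess} gives
\begin{equation}\label{eq:PKhess}
\Hess_\Omega(-\cS_a)\big|_{g_S}=\frac{1}{n\,\sigma(S)^{k(n-k)}}\prod_{\zeta\in S,\ \zeta'\in\mu_n\setminus S}(\zeta-\zeta')\neq0 .
\end{equation}
\end{proof}

\subsection{Conservation of the Number of Solutions}

Let $x_1,\dots,x_n$ be the roots of $P-q$, with multiplicity. The product $R(a,q)=\prod_Jx_J$ is symmetric in the roots, so it is a polynomial in $a$ and $q$. By Theorem \ref{thm:main}(1), its nonzero roots in $q$ are exactly the values \eqref{eq:q} at the critical points.

\begin{lem}\label{lem:R}
There is a constant $\kappa\ne0$ such that
\[
R(a,q)=\kappa\,(a_1+\cdots+a_n)^{Z_{k,n}}\,q^{N_{k,n}}+\cdots+\prod_J(-a_J),
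\]
where the dots stand for the intermediate powers of $q$.
\end{lem}

\begin{proof}
The constant term is clear. Put $\bar a=\frac1n\sum a_j$. The branch $P(x)^{1/n}=x+\bar a+O(1/x)$ is invertible near infinity. So for large $q=\tau^n$ the roots are $\zeta\tau-\bar a+O(1/\tau)$, with $\zeta\in\mu_n$, and the sums $x_J$ are
\begin{equation}\label{eq:asym}
\sigma(S)\,\tau-k\bar a+O(1/\tau),\qquad S\subset\mu_n,\quad|S|=k .
\end{equation}
Exactly $nN_{k,n}$ of the $\sigma(S)$ are nonzero. Hence $R/q^{N_{k,n}}$ tends to $(-k\bar a)^{Z_{k,n}}\prod_{\sigma(S)\neq0}\sigma(S)$.
\end{proof}

We use two standard facts about an isolated critical point in a holomorphic family of functions \cite[Chapter 5]{GH}. Under a small change of parameters it splits into nearby critical points with the same total multiplicity. Moreover, the sum of the Grothendieck residues at those points is holomorphic in the parameters.

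\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
For $a\in U$ the polynomial $R(a,\cdot)$ is nonzero, so there are finitely many critical points. Let $a$ range over a compact subset of $U$. By Lemma \ref{lem:R}, the roots $q$ stay in a compact subset of $\C^*$. Hence the pairs $(a,f)$ with $f$ admissible form a compact set, and so do the critical points \eqref{eq:solution}. Thus the critical locus is proper over $U$, and the total multiplicity is locally constant. By part (2) it equals $N_{k,n}$.

Now let $a^0$ be arbitrary, with all $v_i\ne0$. Its isolated critical points persist at nearby points of $U$, so their total multiplicity is at most $N_{k,n}$. Suppose that equality holds. Then for $a\in U$ near $a^0$, all critical points lie in a fixed compact subset of $Y$. By \eqref{eq:q}, all roots of $R(a,\cdot)$ stay in a compact subset of $\C^*$. Their product is a nonzero constant times $\prod_Ja_J/(\sum a_j)^{Z_{k,n}}$, so this function and its reciprocal are bounded near $a^0$. The linear forms that occur in it are pairwise nonproportional. So none of them vanishes at $a^0$, that is, $a^0\in U$.
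\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The set of $a\in U$ with $N_{k,n}$ distinct critical points is constructible and contains a neighborhood of the PK point. Hence it contains a dense Zariski open set, on which all multiplicities are one.

Let $\mathcal Z$ be the variety of tuples $(a,f,h,q)$ with $P=fh+q$, where $f,h$ are monic of degrees $k,n-k$ and the roots of $f$ sum to zero. It is the finite flat cover of the $n$-dimensional affine space of triples $(f,h,q)$ given by ordering the roots of $fh+q$. After a translation of $x$, every monic polynomial of degree $n$ has the form $fh$. So we can choose $fh$ with $n-1$ distinct critical values. As $q$ varies, the monodromy of the roots is then transitive and generated by transpositions, so it is the full symmetric group. Therefore $\mathcal Z$ is irreducible of dimension $n$.

The product of all maximal minors of \eqref{eq:solution} is a regular function on $\mathcal Z$. It is nonzero at the PK solution with $S=\{1,\zeta,\ldots,\zeta^{k-1}\}$, $\zeta=e^{2\pi i/n}$, because the minors of $g_S$ are Vandermonde determinants in distinct roots of unity. So its zero set has dimension less than $n$ and lies over a proper subvariety of the space of parameters $a$.
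\end{proof}

\section{Enumeration of the Critical Points}\label{sec:enum}

Call $S\subseteq\mu_n$ \emph{vanishing} if $\sigma(S)=0$, and \emph{aperiodic} if no nontrivial rotation preserves it. The number \eqref{eq:lyndon} counts the rotation classes of aperiodic $k$-sets, and every periodic set is vanishing. Hence $L_{k,n}-N_{k,n}$ is the number of classes of aperiodic vanishing $k$-sets, called defective in \cite{CE}.

Let $p_1<p_2<\cdots$ be the prime divisors of $n$. For a prime $p\mid n$, a \emph{$p$-gon}, or \emph{polygon}, is a coset of $\mu_p$. Every vanishing set is a disjoint union of minimal nonempty vanishing sets. We use the following result of Lam and Leung \cite[Theorem 4.8]{LL}: a minimal vanishing set is a polygon, unless $n$ has at least three prime divisors and the set has at least
\begin{equation}\label{eq:LL}
p_1p_2-(p_1+p_2-p_3)
\end{equation}
elements.

\subsection{When the Lyndon Bound is Attained}

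Call an integer \emph{mixed} if it is a sum of prime divisors of $n$, with repetitions allowed, in which at least two different primes occur. Sivek determined the possible sizes of vanishing sets \cite{Sivek}. The next theorem does the same for aperiodic ones.

\begin{thm}\label{thm:sharp}
We have $N_{k,n}<L_{k,n}$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] both $k$ and $n-k$ are mixed;
\item[(ii)] the three smallest prime divisors of $n$ are $2,\,p,\,p+2$, and $\min(k,n-k)=2p$.
\end{enumerate}
\end{thm}

\begin{proof}
Complementation preserves aperiodic vanishing sets, so assume $k\le n/2$. We use Sylvester's classical symmetry for two coprime generators:
\begin{equation}\label{eq:sylv}
m\in\mathbb Z_{>0}\,p_1+\mathbb Z_{>0}\,p_2\iff p_1p_2-m\notin\mathbb Z_{\ge0}\,p_1+\mathbb Z_{\ge0}\,p_2 .
\end{equation}
In particular every $m>p_1p_2$ is mixed. Note also that inside a coset of $\mu_{p_1p_2}$, every $p_1$-gon meets every $p_2$-gon.

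\emph{Necessity.} Let $S$ be an aperiodic vanishing $k$-set. If $S$ is a disjoint union of polygons, they cannot all have the same order, so $k$ is mixed. If $n$ has at most two prime divisors, this applies to $S$ and to its complement, and (i) holds.

Otherwise $n-k\geq n/2>p_1p_2$ is mixed, and we may assume that $k$ is at least \eqref{eq:LL}. Then $p_1p_2-k\le p_1+p_2-p_3<p_1$. By \eqref{eq:sylv}, $k$ is mixed unless $k=p_1p_2$, in which case $p_3\le p_1+p_2$. If $p_3<p_1+p_2$, then the prime $p_3$ is not a nonnegative combination of $p_1$ and $p_2$. So $k-p_3$ is mixed by \eqref{eq:sylv}, and hence so is $k$. If $p_3=p_1+p_2$, then $p_1=2$ and (ii) holds.

\emph{Sufficiency of (ii).} Take R\'edei's set \cite[Example 2.5]{LL}
\[
S=\big(-(\mu_p\setminus\{1\})\big)\cup(\mu_{p+2}\setminus\{1\}).
\]
It is vanishing and has $2p$ elements, so its stabilizer lies in $\mu_{2p}$. Some coset of $\mu_{2p}$ meets $S$ in a single point. Hence the stabilizer is trivial.

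\emph{Sufficiency of (i).} Suppose first that $k$ and $n-k$ both lie in $\mathbb Z_{>0}\,p_1+\mathbb Z_{>0}\,p_2$. Write
\[
k=xp_1+yp_2+cp_1p_2,\qquad n-k=x'p_1+y'p_2+c'p_1p_2,
\]
with $1\le x,x'\le p_2$, $1\le y,y'\le p_1$ and $c,c'\geq0$. Since $p_1p_2\mid n$, we have $x+x'=\alpha p_2$ and $y+y'=\beta p_1$ with $\alpha,\beta\in\{1,2\}$. So $\mu_n$ consists of $\alpha+\beta+c+c'$ cosets of $\mu_{p_1p_2}$.

Place $x$ distinct $p_1$-gons in $\alpha$ cosets so that each of these is neither empty nor full. This is possible because $x<p_2$ if $\alpha=1$, and $x=p_2$ if $\alpha=2$. Place $y$ distinct $p_2$-gons in $\beta$ other cosets in the same way, and fill $c$ further cosets. The result is a vanishing $k$-set. The cosets of the first kind show that it is not $\mu_{p_2}$-invariant, and those of the second kind that it is not $\mu_{p_1}$-invariant. For any other prime $s\mid n$ we have $s\geq5$, and $\mu_s$ permutes the cosets freely. Since exactly $\alpha+\beta\le4$ cosets are partly filled, the set is not $\mu_s$-invariant.

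In the remaining case $n$ has at least three prime divisors and $k\le p_1p_2$. Write $k$ as a mixed sum and choose disjoint polygons of the corresponding orders one at a time. This is possible because there are $n/s\ge p_1p_2\geq k$ disjoint $s$-gons for each prime $s\mid n$, while fewer than $k$ points have been used. Suppose that the union $S$ is $\mu_s$-invariant for a prime $s$. It contains an $s'$-gon with $s'\ne s$, hence a coset of $\mu_{ss'}$. Comparing sizes, $S$ is a coset of $\mu_{p_1p_2}$. But such a coset contains no two disjoint polygons of different orders.
\end{proof}

\begin{example}
For $k=5$, the defective sets are the disjoint unions of a $2$-gon and a $3$-gon. When $6\mid n$ there are $\frac n3(\frac n2-3)$ of them. The integer $6$ is never mixed, so a defective $6$-set is minimal and is not a polygon. This forces $30\mid n$, and the set is then unique up to rotation by \cite[(6.5)]{LL}. Thus
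\[
L_{5,n}-N_{5,n}=\begin{cases}(n-6)/6&6\mid n,\\0&\text{otherwise,}\end{cases}
\qquad
L_{6,n}-N_{6,n}=\begin{cases}1&30\mid n,\\0&\text{otherwise.}\end{cases}
\]
The cases $(6,30)$ and $(6,60)$ found in \cite{CE} belong to family (ii). So do $(10,70)$ and $(22,286)$.
\end{example}

\subsection{Generating Functions}

Let $Z_n(t)=\sum_kZ_{k,n}t^k$. To state the formula for three primes we need a noncommutative ring. Let $\mathbf p=(p_1,p_2,p_3)$, with indices modulo $3$. Consider formal series over $\mathbb Q[t]$ in symbols $\X^\alpha$, $\alpha\in\mathbb Z_{\geq0}^3$, with the associative product
\[
\X^\alpha\X^\beta=t^{\langle\alpha,\beta\rangle}\X^{\alpha+\beta},\qquad\langle\alpha,\beta\rangle=\sum_{i=1}^3p_{i+2}\,\alpha_{i+1}\beta_i .
\]
Write $\X_i$ for the symbol of the $i$th unit vector and $\alpha!=\alpha_1!\,\alpha_2!\,\alpha_3!$. Define
\begin{equation}\label{eq:H}
A_i=\sum_{\alpha:\ \alpha_i=0}(1+t^{p_i})^{\alpha_{i+1}\alpha_{i+2}}\frac{\X^\alpha}{\alpha!},\qquad H=1+\sum_{i=1}^3\big(A_i^{-1}-e^{-\X_i}\big).
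\end{equation}

\begin{thm}\label{thm:count}
Let $d$ be the product of the primes $p\le k$ that divide $n$. Then
\begin{equation}\label{eq:count}
N_{k,n}=\frac1n\,[t^k]\Big((1+t)^n-Z_d(t)^{n/d}\Big).
\end{equation}
In particular, for fixed $k$, $N_{k,n}$ is a quasi-polynomial in $n$ whose period divides $\prod_{p\le k}p$. Moreover $Z_1=1$, $Z_{p_1}=1+t^{p_1}$, and
\begin{align}
Z_{p_1p_2}(t)&=(1+t^{p_1})^{p_2}+(1+t^{p_2})^{p_1}-1-t^{p_1p_2},\nonumber\\
Z_{p_1p_2p_3}(t)&=-\,\mathbf p!\;t^{-p_1p_2p_3}\,[\X^{\mathbf p}]\log H.\label{eq:three}
\end{align}
\end{thm}

The reduction to $Z_d$ and the cases of at most two primes follow from classical facts \cite{Mann,LL}; compare \cite[A103314]{OEIS} for $t=1$. The new formula is \eqref{eq:three}.

\begin{proof}
Let $r$ be the product of all primes dividing $n$. Coset representatives of $\mu_r$ in $\mu_n$ form a basis of $\mathbb Q(\mu_n)$ over $\mathbb Q(\mu_r)$. So a set is vanishing if and only if its intersection with each coset is, and $Z_n=Z_r^{n/r}$.

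Suppose that $r=pm$ with $p>k$ prime. A subset of $\mu_r$ with at most $k$ elements misses one of the $p$ cosets of $\mu_m$. Any $p-1$ elements of $\mu_p$ are linearly independent over $\mathbb Q(\mu_m)$. Hence $Z_r\equiv Z_m^p$ modulo $t^{k+1}$. Repeating this step gives \eqref{eq:count}. For fixed $d$, the coefficient in \eqref{eq:count} is a polynomial in $n$ without constant term, which gives quasi-polynomiality.

With at most two primes, vanishing sets are disjoint unions of polygons. In $\mu_{p_1p_2}$ these must all have the same order, and only the empty and the full set arise from both orders. This gives the formulas for $Z_1$, $Z_{p_1}$ and $Z_{p_1p_2}$. Equation \eqref{eq:three} is proved in Appendix \ref{app}.
\end{proof}

\begin{example}
From $Z_6=1+3t^2+2t^3+3t^4+t^6$ we get $N_{5,12}=(792-12)/12=65$, as found in \cite{CE}. For $\mathbf p=(2,3,5)$ and $t=1$ the ring is commutative, and
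\[
-2\,[\X_1^2]\log H=A_1^2+A_1\big((e^{\X_2}-1)^2+(e^{\X_3}-1)^2-1\big).
\]
So $Z_{30}(1)=164754-17900=146854$, the value tabulated in \cite[A103314]{OEIS}.
\end{example}

\section{Evaluating CEGM Biadjoint Amplitudes on the Family}\label{sec:amp}

As in \cite{CE}, we evaluate the amplitude as a sum over the critical points in $Y$:
\[
m^{(k)}_n(a)=\sum_{y\in Y:\ d\cS_a(y)=0}\wt(y),\qquad\wt(y)=\frac1{\Hess_\Omega(-\cS_a)(y)} .
\]
In any gauge, the density of $\Omega$ is the Parke--Taylor factor times the gauge-fixing determinant. So $\wt$ is the usual summand $\mathrm{PT}^2/\det'\Psi$, up to the conventional overall sign $(-1)^{\dim Y}$. This form needs no choice of projective frame. At an isolated degenerate critical point, $\wt$ means the Grothendieck residue of $\varrho^2\,dz/\prod_i(-\partial\cS_a/\partial z_i)$, where $\Omega=\varrho\,dz$.

Order the $k$-subsets of $\{1,\dots,n\}$ componentwise. Maximal chains $\mathcal C$ have $k(n-k)+1$ elements and correspond to standard Young tableaux of the $k\times(n-k)$ rectangle. There are $C^{(k)}_{n-k}$ of them.

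\begin{thm}\label{thm:amp}
For every $a\in U$,
\begin{equation}\label{eq:amp}
m^{(k)}_n(a)=\prod_{i=1}^nv_i\ \sum_{\mathcal C}\prod_{J\in\mathcal C}\frac1{a_J}.
\end{equation}
At the PK point, the solution $g_S$ contributes
\begin{equation}\label{eq:wt}
\wt(g_S)=\frac{n\,\sigma(S)^{k(n-k)}}{\prod_{\zeta\in S,\ \zeta'\in\mu_n\setminus S}(\zeta-\zeta')},
\end{equation}
and these contributions add up to $C^{(k)}_{n-k}$.
\end{thm}

We need a known identity between two expressions for the equivariant volume of the cone over $G(k,n)$, and include its short proof.

\begin{lem}\label{lem:chains}
As rational functions of $a$,
\[
\mathcal V(a):=\sum_J\frac1{a_J\prod_{j\in J,\,l\notin J}(a_l-a_j)}=\sum_{\mathcal C}\prod_{J\in\mathcal C}\frac1{a_J}.
\]
\end{lem}

\begin{proof}
Put $y^J=\prod_{j\in J}y_j$. Laplace expansion of the bialternant formula, and the sum over semistandard tableaux read by columns, give two expressions for a rectangular Schur polynomial:
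\[
s_{(m^k)}(y_1,\ldots,y_n)=\sum_J\frac{(y^J)^m}{\prod_{j\in J,\,l\notin J}(1-y_l/y_j)}=\sum_{J_1\le\cdots\le J_m}y^{J_1}\cdots y^{J_m}.
\]
Sum over $m\geq0$. In the middle expression $(y^J)^m$ becomes $1/(1-y^J)$. The last expression becomes the sum over all chains of $\prod_Jy^J/(1-y^J)$. Now set $y_j=e^{-\epsilon a_j}$ and compare the coefficients of $\epsilon^{-k(n-k)-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amp}]
The critical locus is proper over $U$ with finite fibers, so both sides of \eqref{eq:amp} are holomorphic on $U$. It is thus enough to take $a$ near the PK point. There all critical points are nondegenerate, and $P-q$ has distinct roots for every root $q$ of $R(a,\cdot)$.

Let $F(q)=\mathcal V(-x_1,\ldots,-x_n)$, where the $x_j$ are the roots of $P-q$. Since $\mathcal V$ is symmetric, $F$ is a rational function of $q$, and $F(0)=\mathcal V(a)$. By the second expression in Lemma \ref{lem:chains}, $F$ has poles only at roots of $R$. By the first,
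\[
F(q)=-\sum_J\frac1{x_J\prod_{j\in J,\,l\notin J}(x_j-x_l)} .
\]
As $q\to\infty$, the differences $x_j-x_l$ tend to infinity, and by \eqref{eq:asym} the $x_J$ stay away from zero. Hence $F(q)\to0$.

By Proposition \ref{prop:hess}, the residue of $F(q)\,dq/q$ at a root $q_0$ of $R$ is $-\sum\wt(y)/\prod_iv_i$, summed over the critical points with $q=q_0$. The residue theorem now gives $m_n^{(k)}(a)=\mathcal V(a)\prod_iv_i$, which is \eqref{eq:amp}. Equation \eqref{eq:wt} is \eqref{eq:PKhess}. At the PK point all $v_i$ and all $a_J$ equal $1$.
\end{proof}

\begin{example}
For $(k,n)=(2,4)$, equation \eqref{eq:amp} is $1/(a_1+a_3)+1/(a_2+a_4)$, the sum of the two planar Feynman diagrams. Next, describe $S$ by its exponents. For $(4,8)$, equation \eqref{eq:wt} assigns $16$ to $\{0,1,2,5\}$, as computed in \cite{CE}. For $(4,9)$, the two frameless solutions $\{0,1,3,6\}$ and $\{0,1,4,7\}$ contribute $e^{\mp2\pi i/3}/9$. Their sum $-1/9$, added to the value $14\,965\,237/9$ found in \cite{CE} for the other twelve solutions, gives $C^{(4)}_5=1\,662\,804$.
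\end{example}

\section{Discussions}

Cyclic symmetry is the special case, at equal $a_j$, of the linear condition \eqref{eq:M}, and it is this condition which makes the scattering equations solvable. The factorization $P-q=fh$ is the familiar presentation of the equivariant quantum cohomology of $G(k,n)$. In the same language, the denominator of \eqref{eq:wt} is the quantum Euler class \cite{Abrams}. The sum over PK solutions is then the Vafa--Intriligator formula (see \cite{Rie01}) for the degree of $G(k,n)$, with its terms grouped into rotation classes. The defective fixed points would contribute zero to it, which explains why they are not missed.

Two questions remain. First, Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:amp} and equation \eqref{eq:count} hold for all $(k,n)$, but we have no closed form for $Z_d$ when $d$ has four or more prime factors. This first matters at $(k,n)=(7,210)$; for each fixed $k$ a finite computation settles all $n$. Second, we have not matched \eqref{eq:amp} with the expansion in generalized Feynman diagrams. It would be interesting to see directly how those diagrams regroup into tableaux.

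\appendix
\section{Vanishing Sets for Three Primes}\label{app}

We prove \eqref{eq:three} by translating vanishing sets into orientations. The argument adapts three known devices: rooted representatives of orientations modulo cut reversal \cite{Gioan}, inclusion--exclusion over source components \cite{PD}, and the logarithmic count of pyramids \cite{Viennot}.

Let $K$ be a complete tripartite graph with nonempty parts. A \emph{length function} assigns an integer $\ell(u,v)$ to each ordered pair of adjacent vertices, so that $\ell(u,v)+\ell(v,u)=1$ and every triangle has length at least $1$ in both directions. Nonnegative length functions are the same as orientations without directed triangles, by the rule that $u\to v$ when $\ell(u,v)=0$. Call an orientation without directed triangles \emph{good}.

\begin{lem}\label{lem:walk}
Every closed walk has length at least $0$. If it visits all three parts, its length is at least $1$.
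\end{lem}

\begin{proof}
Let the walk have $m$ steps and length $\lambda$. If it misses a part, choose $v$ in that part. Adding the lengths of the $m$ triangles formed by $v$ and the steps gives $\lambda+m\geq m$.

Otherwise the walk has three consecutive vertices $u,v,w$ in different parts. If this is its only visit to the part of $v$, add the lengths of the $m-2$ triangles formed by $v$ and the steps not touching $v$. This gives $\lambda+(m-3)\geq m-2$. If not, delete $v$ and use induction. The length does not increase, because $\ell(u,v)+\ell(v,w)\geq1-\ell(w,u)=\ell(u,w)$.
\end{proof}

Give an edge directed from part $i+1$ to part $i$ the weight $t^{p_{i+2}}$, and an edge directed the other way the weight $1$. The weight of an orientation is the product of its edge weights. Put $d=p_1p_2p_3$.

\begin{lem}\label{lem:rooted}
Let the parts of $K$ be copies of $\mu_{p_1},\mu_{p_2},\mu_{p_3}$, and fix a root vertex. The total weight of the good orientations in which every vertex is reachable from the root is $t^dZ_d(t)$.
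\end{lem}

\begin{proof}
The two lengths of a triangle add up to $3$, so each is $1$ or $2$. A length function therefore defines a set $S\subseteq\mu_d$ by
\begin{equation}\label{eq:ell}
\ell(\zeta_1,\zeta_2)+\ell(\zeta_2,\zeta_3)+\ell(\zeta_3,\zeta_1)=1+\mathbf 1_S(\zeta_1\zeta_2\zeta_3),\qquad\zeta_i\in\mu_{p_i}.
\end{equation}
By the R\'edei--de Bruijn--Schoenberg theorem \cite[Theorem 2.2]{LL}, an integer function $\chi$ on $\mu_d$ satisfies $\sum\chi(\zeta)\zeta=0$ if and only if it is a sum of three integer functions, each independent of one of the $\zeta_i$. So the sets arising in \eqref{eq:ell} are exactly the vanishing sets. Triangles generate the cycle space of $K$. Hence $S$ determines $\ell$ up to the changes $\ell(u,v)\mapsto\ell(u,v)+h(u)-h(v)$ with $h$ integer valued.

By Lemma \ref{lem:walk}, the least length of a walk from the root to $v$ is finite. Taking it as $h(v)$ makes the new length function nonnegative, with every vertex at distance $0$ from the root. Conversely, these two properties force this choice of $h$ up to a constant. So each vanishing set comes from exactly one orientation of the stated kind. Summing \eqref{eq:ell} over all triangles shows that its weight is $t^{d+|S|}$.
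\end{proof}

\begin{proof}[Proof of \eqref{eq:three}]
Now let the part sizes $\alpha\in\mathbb Z_{\geq0}^3$ vary, keeping the edge weights fixed. Let $A$ be the series whose coefficient of $\X^\alpha/\alpha!$ is the total weight of the good orientations. Suppose that the vertices are split into two sets, of types $\alpha$ and $\beta$, and that all edges between them are directed from the first to the second. These edges have total weight $t^{\langle\alpha,\beta\rangle}$ and lie on no directed triangle. So this way of joining two good orientations corresponds to the product of series.

Let $\widetilde H$ count, with sign $(-1)^{\#\text{strong components}}$, the good orientations in which no edge joins two different strong components. Then $\widetilde HA$ counts good orientations together with a signed subset of their source components. Every nonempty orientation has a source component, so $\widetilde HA=1$.

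If all $\alpha_i>0$ the graph is connected, so an orientation counted by $\widetilde H$ would be strongly connected. It would have a closed walk of length $0$ through all three parts, contrary to Lemma \ref{lem:walk}. Thus $\widetilde H$ has no term with all $\alpha_i>0$. Discarding the terms with $\alpha_i>0$ is a ring homomorphism which sends $A$ to $A_i$, and hence $\widetilde H$ to $A_i^{-1}$. Likewise, keeping only the powers of $\X_i$ sends $\widetilde H$ to $e^{-\X_i}$. By inclusion--exclusion, $\widetilde H$ is the series $H$ of \eqref{eq:H}.

Let $\partial$ be the derivation $\X^\alpha\mapsto\alpha_1\X^\alpha$. Let $\Gamma$ count good orientations with a marked vertex in part $1$ from which every vertex is reachable. Splitting off the vertices reachable from a marked vertex gives $\partial A=A\Gamma$. Hence $\Gamma=H\,\partial A=-(\partial H)H^{-1}$.

Finally, $\langle\alpha,\mathbf p\rangle=\langle\mathbf p,\alpha\rangle$ for every $\alpha$, since both equal $\sum_i\alpha_id/p_i$. So $\X^\alpha$ commutes with $\X^{\mathbf p-\alpha}$, and the coefficient $[\X^{\mathbf p}]$ of a product is invariant under cyclic permutation of the factors. Expanding $\log H$ in powers of $1-H$, we obtain
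\[
[\X^{\mathbf p}]\,\Gamma=-[\X^{\mathbf p}]\,\partial\log H=-p_1[\X^{\mathbf p}]\log H .
\]
By Lemma \ref{lem:rooted}, the left side is $p_1t^dZ_d(t)/\mathbf p!$.
\end{proof}

\end{document}
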